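# Dissipative QED corrections to Hawking radiation from primordial black holes: Analytic evaluation of the soft tail and the partial-wave sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-energy photon emission of a black hole near $10^{17}$ g is dominated by an ${\cal O}(\alpha)$ QED effect. Koivu *et al.* computed the dissipative ${\cal O}(\alpha)$ spectrum numerically and derived its leading soft term. We carry the soft expansion one order further on the Schwarzschild background. For any black hole mass and any fixed partial-wave cutoff, $\omega\,dN/d\omega\,dt=A+B\omega+{\cal O}(\omega^{4/3})$. Both coefficients are single integrals over free electron greybody factors, with Pauli blocking kept exactly. The slope $B$ contains a gravitational term that is absent from flat-spacetime formulae and reverses its sign for heavy holes. We also show that the partial-wave sum converges at every frequency, although four of its 13 terms diverge logarithmically and neither photon parity converges alone. Finally, bound electrons contribute a term $\propto\omega^{2/3}$ when the cutoff is removed before the soft limit is taken.

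## I. Introduction

Hawking radiation sets the lower edge of the mass range in which primordial black holes (PBHs) can be the dark matter. Near that edge the hole emits electrons and positrons, whose inner bremsstrahlung outshines the primary photons at low energy.

Page, Carr and MacGibbon [1] modelled this emission with the flat-spacetime formula for beta decay [2], and Coogan *et al.* [3] used a splitting function. Silva *et al.* [4] (Paper I) formulated QED on the Schwarzschild background and wrote the dissipative ${\cal O}(\alpha)$ spectrum as a sum of 13 terms. Koivu *et al.* [5] (Paper II) evaluated this sum with electron partial waves $|k|\le10$. They also derived the $1/\omega$ term in each multipole, and estimated the next term from a linear fit. Later work in that program concerns the $e^\pm$ spectrum [6]. We know of no derivation of the next soft term in curved spacetime, and of no analysis of whether the sum over $k$ converges.

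This paper addresses both questions. Its results are the two-term soft law, Eqs. (18)–(21); the large-$k$ asymptotics at arbitrary frequency, Eq. (24); and the bound-state term, Eq. (26).

Some ingredients are known. The leading soft term, including its Pauli factor, is in Appendix B of Paper II. The recoil part of $B$ is contained in Eq. (4.1) of Ref. [1], as the Low–Burnett–Kroll theorem [7] suggests it should be. The velocity function in the gravitational part of $B$ occurs in the logarithmic soft theorems [8], where it multiplies $i\ln\omega$. The accompanying factor of $\pi$ is familiar from gravitational-wave tails [9].

Section II sets up the spectrum, Section III derives its soft expansion, Section IV gives the results, and Section V discusses their limits. The appendices treat the electron threshold, the horizon modes and the bound states. We use matched asymptotic expansions and WKB estimates. The few numbers quoted are evaluations of closed formulae.

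## II. Outline of the calculation

We follow the conventions of Paper I. The electron mass is $\mu$ and $T_{\rm H}=1/8\pi M$. Define
$$\lambda=1-2M/r,\qquad W=\sqrt\lambda/r,\qquad L=\ell(\ell+1),$$
and let $f(h)$ and $n_B(\omega)$ be the Fermi and Bose functions at $T_{\rm H}$. Primes on radial functions denote $d/dr_\star$. The photon and electron modes obey
$$\Psi''+(\omega^2-LW^2)\Psi=0,\qquad H_ku=hu,\qquad H_k=\mu\sqrt\lambda\,\sigma_3+kW\sigma_1+i\sigma_2\partial_{r_\star},\tag{1}$$
where $u=(F,G)^{\rm T}$ is normalized to unit incident flux.

The "in" photon mode tends to $e^{-i\omega r_\star}+Re^{i\omega r_\star}$ at infinity and to $Te^{-i\omega r_\star}$ at the horizon. A distant observer counts photons in the mode $\Psi_{\rm out}=\Psi_{\rm in}^*=R^*\Psi_{\rm in}+T^*\Psi_{\rm up}$.

We let electron energies take both signs. Every "up" mode has occupation $f(h)$. The "in" modes are empty for $h>\mu$, full for $h<-\mu$, and absent in between.

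Consider a transition from a mode $a$ with labels $(k',h_+)$ to a mode $b$ with labels $(k,h_-)$, where $h_\pm=h\pm\omega/2$. Its matrix element for a photon mode $X$ is $e\langle km|Y|k'm'\rangle\,{\cal I}_X/\sqrt{2L\omega}$, up to a phase that does not depend on $X$. The potentials in Eq. (29) of Paper I give
$$\begin{aligned}{\cal I}^{(e)}_X&=-\frac1\omega\int u_b^\dagger\left[(k-k')W\sigma_1\Psi_X^{*\prime}+LW^2\,i\sigma_2\Psi_X^*\right]u_a\,dr_\star,\\ {\cal I}^{(o)}_X&=(k+k')\int u_b^\dagger W\sigma_1\Psi_X^*\,u_a\,dr_\star .\end{aligned}\tag{2}$$
The factor $k-k'$ comes from $\boldsymbol\alpha\cdot\nabla Y=i[H,Y]$. For odd parity, $\nabla Y$ is rotated by $90^\circ$. This multiplies the vertex by the radial spin operator, which sends $k\to-k$ in the angular factor.

Summing the squared angular factor over magnetic quantum numbers gives $(2\ell+1)\Omega/4\pi$. For even parity
$$\Omega_{kk'}=4|kk'|\begin{pmatrix}j&j'&\ell\\ \frac12&-\frac12&0\end{pmatrix}^2\delta_{{\rm sgn}(kk'),\,(-1)^{j-j'+\ell}},\qquad j=|k|-\tfrac12,\tag{3}$$
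and for odd parity the weight is $\Omega_{-k,k'}$. These weights are symmetric in $k$ and $k'$, and they obey
$$\sum_k\Omega_{kk'}\,\{1,\ k-k',\ k^2-k'^2,\ (k-k')^2\}=2|k'|\,\{1,\ 0,\ L,\ L\}.\tag{4}$$
The first three identities follow from completeness, from $\sum_mY^*_{\ell m}\nabla Y_{\ell m}=0$, and from $k^2=J^2+\frac14$. The fourth is a combination of the second and third.

In the golden rule, spontaneous emission has weight $n_a(1-n_b)$. Stimulated emission minus absorption has weight $n_a-n_b$ and acts on the existing photons, which fill the "up" mode with occupation $n_B$. Projecting on the "out" mode gives
$$S\equiv\omega\frac{dN^{(1)}}{d\omega\,dt}=\frac{\alpha}{8\pi^2}\sum_{\ell,\,(e),(o)}\frac{2\ell+1}{L}\int_{-\infty}^\infty\! dh\sum_{kk'ab}\Omega\Big\{n_a(1-n_b)|{\cal I}_{\rm out}|^2+n_B(n_a-n_b)\,{\rm Re}\big[{\cal I}_{\rm out}^*T{\cal I}_{\rm up}\big]\Big\}.\tag{5}$$
Now insert ${\cal I}_{\rm out}=R{\cal I}_{\rm in}+T{\cal I}_{\rm up}$ and sort by the signs of $h_\pm$. This yields three terms $\propto|R|^2$, four $\propto|T|^2$ and six interference terms: the 13 terms of Paper I, Eq. (80).

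By charge conjugation, $h<0$ and $h>0$ contribute equally. When both fermions are in "up" modes, detailed balance reduces the braces to
$$f(h_+)[1-f(h_-)]\,{\rm Re}\big[{\cal I}_{\rm out}^*R\,{\cal I}_{\rm in}\big].\tag{6}$$

## III. Analytic methods

In this section we fix $M$, $\mu$ and a cutoff $|k|,|k'|\le k_{\max}$, and let $\omega\to0$. We first take a fixed $h>\mu$. Appendix A covers the threshold and the bound modes. Our notation is
$$\varepsilon=M\omega,\quad x=\omega r,\quad p=\sqrt{h^2-\mu^2},\quad v=p/h,\quad y=1/v,\quad \chi={\rm artanh}\,v .$$

### A. Photon wave function

For $r\gg M$, put $\Psi=\lambda^{-1/2}\phi$. Then
$$\phi_{xx}+\left[1+\frac{4\varepsilon}x-\frac L{x^2}-\frac{2\varepsilon(L-1)}{x^3}\right]\phi={\cal O}(\varepsilon^2).$$
Shifting $x$ by $\varepsilon(L-1)/L$ removes the last term and leaves the Coulomb wave equation with $\eta=-2\varepsilon$. Since $T={\cal O}(\varepsilon^{\ell+1})$, the "out" mode is twice the regular Coulomb function, up to a constant phase.

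The normalization of that function is proportional to $e^{-\pi\eta/2}|\Gamma(\ell+1+i\eta)|$. In its power series, the coefficient of $x^{\ell+1+n}$ has parity $(-1)^n$ in $\eta$. Hence
$$\Psi_{\rm out}^*=2(1+\pi\varepsilon)\,xj_\ell(x)+\varepsilon\Psi_1(x)+{\cal O}(\varepsilon^2).\tag{7}$$
Here $\Psi_1={\cal O}(x^\ell)$ is real and entire, and its parity in $x$ is opposite to that of $xj_\ell$. We need nothing else about it.

At fixed $r$ the modes approach static solutions:
$$\Psi_{\rm out}={\cal O}(\omega^{\ell+1}),\qquad\Psi_{\rm out}'={\cal O}\big(\omega^{\ell+1}(\lambda+\varepsilon)\big),\qquad\Psi_{\rm up}=2i\omega\psi_s+{\cal O}(\omega^2).\tag{8}$$
The static solution $\psi_s$ decays as $r^{-\ell}$ at infinity and has $\psi_s'\to1$ at the horizon.

### B. Electron wave function

At large $r$ each mode is a combination of an outgoing solution and its complex conjugate. In flat spacetime the outgoing solution is
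$$\frac{e^{ipr}}{\sqrt{2p}}\begin{pmatrix}\sqrt{h+\mu}\,[1+ik(k-1)/2pr]\\-i\sqrt{h-\mu}\,[1+ik(k+1)/2pr]\end{pmatrix}+{\cal O}(r^{-2}).$$
To first order in $1/r$, gravity only replaces $\mu$ by $\mu\sqrt\lambda$ in the WKB amplitude and phase. For two outgoing waves, and up to a constant phase,
$$\begin{aligned}u_b^\dagger u_a&=\frac{e^{i\omega t}}{v(r)}\left[1+i\,\frac{k'^2-k^2-(k'-k)\mu/h}{2pr}\right],\\ u_b^\dagger i\sigma_2u_a&=-ie^{i\omega t}\left[1+i\,\frac{k'^2-k^2}{2pr}\right].\end{aligned}\tag{9}$$
The errors are of second order in $(\omega,1/r)$, and $u_b^\dagger\sigma_1u_a$ is of first order. The local velocity $v(r)=(1-\mu^2\lambda/h^2)^{1/2}$ and the travel time $t=\int dr_\star/v(r)$ satisfy
$$\frac1{v(r)}=y\left[1-\frac{M(y^2-1)}r+\dots\right],\qquad t=yr+M(3y-y^3)\ln r+{\rm const}+{\cal O}(1/r).\tag{10}$$

### C. Interaction integrals

Equation (1) implies the operator identity
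$$(k-k')W\sigma_1\Psi'+LW^2i\sigma_2\Psi=H_k\Psi'-\Psi'H_{k'}+\omega^2i\sigma_2\Psi .$$
The part of ${\cal I}^{(e)}$ outside any radius $r_1$ is therefore exactly
$$\int_{r>r_1}u_b^\dagger\left(\Psi^{*\prime}-i\omega\sigma_2\Psi^*\right)u_a\,dr_\star+\frac1\omega\,u_b^\dagger i\sigma_2u_a\,\Psi^{*\prime}\Big|_{r_1}.\tag{11}$$
The oscillatory upper limit is understood in the Abel sense.

For the "out" photon, choose $r_1$ where $\lambda=\varepsilon^2$. By Eq. (8), three pieces are ${\cal O}(\omega^2)$: the region inside $r_1$, the boundary term, and the region from $r_1$ to any fixed radius. Products of an outgoing and an incoming electron wave oscillate as $e^{\pm2ipr}$, and are also ${\cal O}(\omega^2)$ after integration by parts.

What remains is the far-zone overlap of two outgoing waves, together with its conjugate for two incoming waves. With $\Psi=\Psi^*_{\rm out}$, the overlap is
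$$\begin{aligned}{\cal J}=\int_0^\infty\! dx\,e^{iyx}x^{i\varepsilon(3y-y^3)}\bigg\{&y\Psi_x\left[1-\frac{\varepsilon(y^2-1)}x+i\omega\frac{k'^2-k^2-(k'-k)\mu/h}{2px}\right]\\&+i\Psi\left[1+\frac{2\varepsilon}x+i\omega\frac{k'^2-k^2}{2px}\right]\bigg\}.\end{aligned}\tag{12}$$
Since $y>1$, the contour can be rotated to $x=is$, where the integrand decays as $e^{-(y-1)s}$. Term-by-term expansion is then justified. The omitted second-order terms are at most logarithmically divergent at small $x$, where they are cut off at $x\sim\varepsilon$. They contribute ${\cal O}(\omega^2\ln^2\omega)$.

Let $Q_\ell(y)$ be the Legendre function of the second kind. Define $g_\ell=-(y^2-1)\,dQ_\ell/dy$, so that $dg_\ell/dy=-LQ_\ell$. We use the standard transform of $j_\ell$, its derivative in $y$, and its integral in $y$:
$$\int_0^\infty e^{iyx}j_\ell(x)\,\{1,\ x,\ x^{-1}\}\,dx=i^\ell\left\{iQ_\ell,\ \frac{dQ_\ell}{dy},\ \frac{g_\ell}L\right\}.\tag{13}$$
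At zeroth order these give ${\cal J}=2i^{\ell+1}g_\ell$. There are three kinds of first-order correction.

1. The real terms $\varepsilon/x$ and $\varepsilon\Psi_1$ have the opposite parity in $x$ to the leading integrand. On $x=is$ they are $90^\circ$ out of phase with it, so they do not change $|{\cal J}|^2$.
2. On the same contour, $x^{i\varepsilon(3y-y^3)}$ has modulus $e^{-\pi\varepsilon(3y-y^3)/2}$, and its phase again drops out. Together with the factor $1+\pi\varepsilon$ in Eq. (7), this multiplies $|{\cal J}|^2$ by $1+\pi\varepsilon\tau$, where
$$\tau=2-3y+y^3=\frac{(1-v)^2(1+2v)}{v^3}.\tag{14}$$
3. The $k$-dependent terms are in phase with the leading term. They follow from Eq. (13) and $\int e^{iyx}(xj_\ell)_x\,dx/x=i^\ell(g_\ell/L+yQ_\ell)$.

The result is
$$\tfrac14|{\cal J}|^2=g_\ell^2(1+\pi M\omega\tau)+\frac{\omega g_\ell}p\left[(k'^2-k^2)\rho_1-(k'-k)\rho_2\right]+{\cal O}(\omega^2\ln^2\omega),\tag{15}$$
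where
$$\rho_1=\frac{yg_\ell}L+(y^2-1)Q_\ell,\qquad\rho_2=\frac\mu p\left(\frac{g_\ell}L+yQ_\ell\right).$$

The odd-parity integrals are ${\cal O}(\omega)$. For the "out" photon this holds because $u_b^\dagger\sigma_1u_a$ is of first order, and for the "up" photon it follows from Eq. (8). Odd parity therefore contributes only ${\cal O}(\omega^2)$ to $S$.

### D. Spectrum

**Spontaneous term.** Let $\nu_k(h)=|T_{\frac12,k,h}|^2f(h)$ be the occupation of the outgoing electron channel. The initial mode must be "up", so it is purely outgoing at large $r$. Summing over the final mode gives
$$|R_{\frac12}|^2+(1-f)|T_{\frac12}|^2=1-\nu_k .$$
The first term of Eq. (5) therefore becomes
$$\nu_{k'}(h_+)\,[1-\nu_k(h_-)]\,|{\cal J}|^2.\tag{16}$$

Consider first the part quadratic in $\nu$. Its first-order terms come from expanding $\nu_{k'}(h_+)\nu_k(h_-)$ and from the square bracket in Eq. (15). All of them are odd under $k\leftrightarrow k'$ and cancel in the sum. Only the $\tau$ correction survives.

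In the part linear in $\nu$, we change the integration variable from $h$ to $h_+$. Since $dy/dh=-(y^2-1)/p$, this replaces $g_\ell^2$ by $g_\ell^2-(\omega/p)L(y^2-1)g_\ell Q_\ell$.

**Stimulated term.** For $\ell=1$ we have $n_BT={\cal O}(\omega)$, so power counting allows the second term of Eq. (5) to contribute to the slope. We now show that it does not.

Let $c^X_a$ be the amplitude of mode $a$ in the asymptotic channel $X\in\{{\rm in,out,up,down}\}$, and put $Z^X=c_b^{X*}c_a^X$. To leading order, ${\cal I}_{\rm out}^{(e)}$ is a combination of $Z^{\rm out}$ and $Z^{\rm in}$. For the "up" photon, the boundary term of Eq. (11) at the horizon dominates and gives
$${\cal I}^{(e)}_{\rm up}=-2(Z^{\rm up}-Z^{\rm down})+{\cal O}(\omega\ln\omega).$$
Define $(X,Y)_k=\sum_ac_a^{X*}c_a^Y$, and let $(X,Y)^n_k$ be the same sum weighted by $n_a$. At $\omega=0$,
$$\sum_{ab}(n_a-n_b)Z^{X*}Z^Y=(X,Y)^n_{k'}\,(X,Y)_k^*-(X,Y)_{k'}\,(X,Y)_k^{n*}.\tag{17}$$
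This vanishes in every case that occurs:

- If $X={\rm in}$, the weighted sums vanish, because the only mode with an incoming wave is empty.
- If $Y={\rm up}$, then $(X,Y)^n=f\,(X,Y)$ with the same $f$ for $k$ and $k'$, so the two products cancel.
- If $(X,Y)=({\rm out},{\rm down})$, the unweighted sums vanish by unitarity.

The stimulated term is thus ${\cal O}(\omega^2\ln^2\omega)$ in $S$.

## IV. Results

### A. The soft tail

Combining Section III with Appendix A, for every $M\mu>0$ and every finite $k_{\max}$,
$$\boxed{\ \omega\frac{dN^{(1)}}{d\omega\,dt}=A+B\omega+{\cal O}(\omega^{4/3})\ }\tag{18}$$
with
$$\begin{aligned}A&=\frac\alpha{\pi^2}\sum_\ell\frac{2\ell+1}L\int_\mu^\infty\!dh\sum_{kk'}\Omega_{kk'}\,\nu_{k'}(1-\nu_k)\,g_\ell^2,\\ B&=\frac\alpha{\pi^2}\sum_\ell\frac{2\ell+1}L\int_\mu^\infty\!dh\sum_{kk'}\Omega_{kk'}\,\nu_{k'}\Big\{\pi M\tau(1-\nu_k)g_\ell^2\\&\qquad\qquad+\frac{g_\ell}p\big[(k'^2-k^2)\rho_1-(k'-k)\rho_2-L(y^2-1)Q_\ell\big]\Big\}.\end{aligned}\tag{19}$$
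The expansion also holds for each $\ell$ separately. The coefficient $A$ agrees with Appendix B of Paper II, whose function $\varsigma_\ell$ equals $2g_\ell/v$.

These sums converge absolutely as $k_{\max}\to\infty$. Indeed, $g_\ell$ and $Q_\ell$ fall exponentially in $\ell$, the greybody factors fall rapidly in $|k|$, and the integrands are at worst ${\cal O}(1/v)$ at threshold.

In that limit, Eq. (4) reduces the last square bracket to $-yg_\ell-2L(y^2-1)Q_\ell$. The sum over $\ell$ then follows from the classical identity in Appendix A of Paper II and its derivative:
$$\sum_{\ell\ge1}\frac{2\ell+1}Lg_\ell^2=2Q_1=2(y\chi-1),\qquad\sum_{\ell\ge1}(2\ell+1)g_\ell Q_\ell=-\frac{dQ_1}{dy}.$$
Using $yQ_1-(y^2-1)\,dQ_1/dy=\chi$, we obtain
$$A=\frac{2\alpha}\pi\int_\mu^\infty\!dh\left[\Big(\frac\chi v-1\Big)\dot N-{\cal P}\right],\tag{20}$$
$$\boxed{\ B=\frac{2\alpha}\pi\int_\mu^\infty\!dh\left\{\pi M\,\frac{(1-v)^2(1+2v)}{v^3}\left[\Big(\frac\chi v-1\Big)\dot N-{\cal P}\right]-\frac\chi p\,\dot N\right\}\ }\tag{21}$$
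Here $\dot N=\pi^{-1}\sum_k2|k|\nu_k$ is the free $e^\pm$ emission rate per unit energy, and
$${\cal P}=\frac1{2\pi}\sum_\ell\frac{2\ell+1}Lg_\ell^2\sum_{kk'}\Omega_{kk'}\nu_k\nu_{k'},\qquad0<{\cal P}\le f(h)\Big(\frac\chi v-1\Big)\dot N.\tag{22}$$
The upper bound uses $\nu_k\le f$. If only the $j=\frac12$ waves are emitted, ${\cal P}=g_1^2\nu_1\nu_{-1}/\pi$. No scattering phase shift enters $A$ or $B$.

There are two independent checks. First, dropping ${\cal P}$ and the term $\propto M$ reproduces the expansion of Eq. (4.1) of Ref. [1] through first order in $\omega$, for both of its spin cases. Second, for small $v$ the gravitational factor becomes $1+\pi M\omega/v^3$, the known low-frequency enhancement of dipole radiation in an attractive $1/r$ potential [10].

The gravitational term is positive and the recoil term is negative. For $\mu\gg T_{\rm H}$, geometric optics gives $\sum_k2|k||T_{\frac12}|^2\simeq2(4M\mu)^2$ near threshold. Then
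$$A\simeq\frac{2\alpha\mu}{3\pi^4}e^{-\mu/T_{\rm H}},\qquad\frac{B_{\rm grav}}A\simeq\frac{\sqrt{\pi/2}}{16\,T_{\rm H}}\Big(\frac\mu{T_{\rm H}}\Big)^{3/2},\qquad\frac{B_{\rm recoil}}A\simeq-\frac3{2T_{\rm H}}.\tag{23}$$
For a sufficiently heavy hole the energy spectrum therefore *rises* from its zero-frequency value, whereas the formula of Ref. [1] always falls. These asymptotic forms put the crossover at $\mu/T_{\rm H}$ of order 10, or $M\sim2\times10^{17}$ g.

### B. Convergence of the partial-wave sum

Now fix any $\omega>0$ and $\ell$, and put $w=4M\omega$. Appendix B shows that the shell $|k'|=q$ contributes to $dN^{(1)}/d\omega\,dt$ the amount
$$D^{(e),(o)}(q)=\mp\frac{\alpha(2\ell+1)n_B}{3\pi^2q}\,{\rm Re}\!\left[R\,T^{*2}\,C(w)\,q^{-2iw}\right]+{\cal O}(q^{-2}),\tag{24}$$
where the upper sign is for even parity and
$$C(w)=3\exp(iw)\,\frac{\Gamma(3+iw)\,\Gamma(1+iw)^2}{\Gamma(4+2iw)\,\Gamma(1-iw)}.$$
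This has three consequences.

1. **The total converges.** The two parities cancel at order $1/q$, so each multipole has a limit, approached with error ${\cal O}(1/k_{\max})$.
2. **Neither parity converges alone.** Each oscillates in $\ln k_{\max}$ with constant amplitude $\alpha(2\ell+1)n_B|R||T|^2|C|/(6\pi^2w)$, and $C$ never vanishes.
3. **Four individual terms diverge.** Terms 2 and 3 of Paper II are the $|R|^2$ terms with two "up" fermions. Each grows logarithmically, and for each parity their sum grows as
$$\frac{\alpha(2\ell+1)}{3\pi^2}\,n_B\,|R|^2|T|^2\ln k_{\max}.\tag{25}$$
The two corresponding interference terms cancel this growth.

The last point is consistent with the near cancellation of terms 2 and 9 seen in Paper II. It also means that the term-by-term percentages in Figs. 9 and 10 of that paper depend on the cutoff. Using Eq. (6) removes the logarithm before any numerical work.

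### C. Bound-state lines

The remainder in Eq. (18) is not uniform in $k_{\max}$. With no cutoff, Eq. (5) includes lines between highly excited, gravitationally bound levels. Averaged over frequency, their leading semiclassical contribution is (Appendix C)
$$S_{\rm lines}\simeq\frac{32\alpha}9f(\mu)[1-f(\mu)]\,\mu\,(M\mu)^{8/3}\Big(\frac\omega\mu\Big)^{2/3}\sum_{s=1}^\infty s^{-2/3}J_s(s)J_s'(s),\tag{26}$$
where the sum is about $0.33$. This vanishes as $\omega\to0$, but more slowly than $B\omega$. The slope therefore depends on the order of limits, and Eq. (21) is the value obtained by taking $\omega\to0$ first.

## V. Discussion

Equation (21) replaces the fitted slope of Paper II by a formula that needs only tabulated greybody factors. It also shows that the flat-spacetime treatment of Ref. [1] misses a term already at first order in $\omega$.

For a rough comparison with Paper II, take $M=10^{21}$ Planck masses and $\ell=1$, and evaluate the integrands at the peak energy $h=4\mu$. Neglecting Pauli blocking,
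$$\frac{B_1}{A_1}\approx\pi M\tau-\frac{y+4(y^2-1)Q_1/g_1}p\approx-\frac{0.34}{T_{\rm H}}.$$
The ratio of the leading soft term to the full spectrum should then rise from about 1.02 at $\omega=0.05T_{\rm H}$ to about 1.18 at $0.46T_{\rm H}$. Table II of Paper II gives 1.09 and 1.19. The trend agrees, but our result does not explain the offset at the lowest frequency.

Three limitations remain.

- We have not computed the coefficient of the $\omega^{4/3}$ remainder. It comes from electrons near threshold, includes narrow lines, and may matter for the heavier holes at the frequencies used in Paper II.
- Equation (26) describes the stationary state assumed in Paper I. A level of high $k$ is filled only by tunnelling, so in a real PBH we expect radiative decay to keep it nearly empty. This suggests that the finite-cutoff law is the physical one, but establishing it requires a kinetic calculation.
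- Like Paper II, we treat only dissipative effects. A conservative shift $\delta T$ of the transmission amplitude adds a term $\propto\omega\,n_B{\rm Re}(T^*\delta T)={\cal O}(\omega^2\,\delta T)$ to $S$. It can alter $A$ or $B$ only if $\delta T$ grows at least as fast as $1/\omega$. We have not calculated $\delta T$.

## Appendix A: Threshold and bound modes

Here constants may depend on $M\mu$ and $k_{\max}$. Put $\delta=\mu\varepsilon^{2/3}$.

Near threshold the local momentum obeys $p(r)^2\simeq p^2+2M\mu^2/r$. The WKB form therefore holds uniformly outside a fixed radius $r_0$, with the usual Airy matching at an outer turning point. We fix the phases of the modes at $r_0$.

The interior has reflection and transmission amplitudes $R_0$ and $T_0$. They are smooth across $h=\mu$, and $T_0\ne0$ by flux conservation. Above threshold, unitarity bounds the amplitudes of the exterior waves. Below threshold their modulus is $|T_0|/|1-R_0e^{i\varphi}|\le2/|T_0|$, where $\varphi$ is the round-trip phase. In both cases $|u|^2\lesssim1/v(r)$ in the allowed region. The dipole dominates near threshold, with $\Psi_{\rm out}'={\cal O}(\omega^2r)$.

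**Region $h-\mu>\delta$.** For small $v$, the overlap is dominated by $r\sim v/\omega$. The gravitational expansion parameter there is $z=\varepsilon/v^3$. The recoil parameter is $\omega/pv\simeq zv/M\mu$, which is ${\cal O}(z)$. The region $r\lesssim M/v^2$, where Eq. (10) fails, contributes ${\cal O}(vz^2)$ to ${\cal J}$.

The error in Eq. (15) is thus ${\cal O}[v^2z^2(1+\ln^2z)]$. With $dh\simeq\mu v\,dv$, it integrates to a multiple of
$$\varepsilon^{4/3}\int_0^1z^{-1/3}(1+\ln^2z)\,dz={\cal O}(\omega^{4/3}).$$
At large $h$ the errors grow as powers of $h$, and the thermal factor controls them.

**Region $|h-\mu|<\delta$.** Let $r_c=M\varepsilon^{-2/3}$. By Eq. (11), radii $r\lesssim r_c$ contribute
$${\cal O}\Big(\omega^2\int^{r_c}r^{3/2}dr\Big)={\cal O}(\omega^{1/3})$$
to ${\cal I}^{(e)}_{\rm out}$. Beyond $r_c$ the phase changes by more than unity over each scale length. It has no stationary point, because the electron is slower than light, so integration by parts gives the same bound.

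This layer adds ${\cal O}(\delta\,\omega^{2/3})={\cal O}(\omega^{4/3})$ to $S$. Extending the integrals in Eq. (19) across it changes $A+B\omega$ by ${\cal O}(\delta^2+\omega\delta^{1/2})$, which is of the same order.

**Region $0<h<\mu-\delta$.** With $\zeta=1-h/\mu$, the modes extend to $r\sim M/\zeta$. Hence ${\cal I}^{(e)}_{\rm out}={\cal O}(\omega^2\zeta^{-5/2})$, and
$$\int_{\delta/\mu}^1\omega^4\zeta^{-5}d\zeta={\cal O}(\omega^{4/3}).$$
This region includes pair annihilation.

**Remaining terms.** The integral ${\cal I}^{(e)}_{\rm up}$ is bounded in all three regions, since its integrand in Eq. (2) falls at least as fast as $r^{-5/2}$. Apart from its prefactor $n_BT={\cal O}(\omega)$, the stimulated term has the following sizes:

- In the first region, Eq. (17) leaves $\int dh\,vz(1+|\ln z|)={\cal O}(\omega\ln^2\omega)$.
- In the second region it is ${\cal O}(\delta\,\omega^{1/3})={\cal O}(\omega)$.
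- In the third region it is ${\cal O}(\omega)$, because $n_a-n_b={\cal O}(\omega)$.

The odd-parity integrals remain ${\cal O}(\omega)$ throughout. This completes the derivation of Eq. (18).

## Appendix B: Large angular momentum

Fix $\omega$ and $\ell$, and let $q=|k'|\to\infty$. The centrifugal barrier then separates a thin region at the horizon from an outer region $r\gtrsim q/h$.

Overlaps across the barrier are exponentially small in $q$. The exception is $|h|\gtrsim q/M$, where the thermal weight is exponentially small instead. In the outer region, a stationary phase would require a free massive particle to emit or absorb a real photon, or a real photon to decay into a pair. Both are kinematically forbidden. Bound–bound lines are absent too, because the binding energies are at most about $M^2\mu^3/2q^2<\omega$. The outer overlaps therefore fall faster than any power of $q$. Only the horizon region remains, and Eq. (6) applies to it.

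**Radial functions.** Put
$$z=2q\sqrt\lambda\simeq2q\exp\!\left(\frac{r_\star}{4M}-\frac12\right),\qquad\beta_\pm=4Mh_\pm,\qquad\xi=\beta_++\beta_- .$$
The modes are confined to $z={\cal O}(1)$. The mass term, the difference $|k|-|k'|$ and the $W^2$ term in Eq. (2) give relative corrections ${\cal O}(1/q)$. Curvature gives ${\cal O}(1/q^2)$. The coefficients of these errors grow as powers of $h$ and are integrable against the thermal weight.

The components $U,V=(F\pm iG)/\sqrt2$ obey $U'=kWV+ihU$ and $V'=kWU-ihV$. With $\beta=4Mh$, the decaying unit-flux solution is
$$U={\cal N}\sqrt z\,K_{\frac12-i\beta}(z),\qquad V=-{\rm sgn}(k)\,{\cal N}\sqrt z\,K_{\frac12+i\beta}(z),\qquad{\cal N}^2=\frac{2\cosh\pi\beta}\pi .$$
In these variables $u_b^\dagger\sigma_1u_a=i(U_b^*V_a-V_b^*U_a)$ and $W\,dr_\star=dz/q$.

The photon modes are proportional to $z^{i\sigma}$ with $\sigma=\pm w$. For either value of $\sigma$, the standard integral of two $K$ functions [11, §10.43] gives
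$$\int_0^\infty z^{1+i\sigma}K_{\frac12\pm i\beta_+}K_{\frac12\pm i\beta_-}\,dz=2^{i\sigma-2}\,{\cal G}(\sigma)\,\frac{1+i\sigma\pm i\xi}{1+i\sigma},$$
where ${\cal G}(\sigma)=\Gamma\big(\frac{1+i\sigma+i\xi}2\big)\Gamma\big(\frac{1+i\sigma-i\xi}2\big)$. Since ${\cal N}_+{\cal N}_-=2/|{\cal G}|$, we find, up to a phase independent of $\sigma$,
$$\int W z^{i\sigma}u_b^\dagger\sigma_1u_a\,dr_\star=\frac{2^{i\sigma}}q\frac{{\cal G}(\sigma)}{|{\cal G}|}\times\begin{cases}i\xi/(1+i\sigma),&kk'>0,\\1,&kk'<0.\end{cases}\tag{B1}$$

**Angular sum.** For $kk'>0$ and $\Delta=|k|-|k'|$, the large-$j$ limit of the $3j$ symbol gives $\Omega_{kk'}/2q\to[d^\ell_{\Delta0}(\pi/2)]^2$. Also
$$\sum_\Delta\Delta^2[d^\ell_{\Delta0}(\pi/2)]^2=\langle\ell0|J_x^2|\ell0\rangle=L/2 .$$
By Eq. (4), the weight $\Omega_{kk'}(k-k')^2$ therefore divides equally between the two cases of Eq. (B1), up to relative ${\cal O}(1/q)$. Odd parity only exchanges the two halves. Summing over $k$ and both signs of $k'$ gives weight $2qL$ to each case, for either parity.

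**Energy integral.** With ${\cal G}={\cal G}(w)$, the thermal weight is
$$\Theta\equiv f(h_+)[1-f(h_-)]=\frac{e^{-\pi w}|{\cal G}|^2}{4\pi^2}.$$
It also equals $n_B[f(h_-)-f(h_+)]$. Its integral is therefore $\omega n_B$, and it gives $\langle\xi^2\rangle=(1+w^2)/3$. The diagonal product needed for $|{\cal I}_{\rm in}|^2$ is
$$\int dh\,\Theta\left[1+\frac{\xi^2}{1+w^2}\right]=\frac43\,\omega n_B .\tag{B2}$$
Inserting this in Eq. (5) gives Eq. (25).

As a check, Eq. (25) without the factor $|R|^2$ is the free spectrum of that parity times $(\alpha/3\pi)\ln k_{\max}^2$. This is the standard logarithm for $\gamma\to e^+e^-$.

For the product ${\cal I}_{\rm out}^*{\cal I}_{\rm in}$ in Eq. (6), we use
$$1+\frac{\xi^2}{(1+iw)^2}=\frac{4(\frac12+i\beta_+)(\frac12-i\beta_-)}{(1+iw)^2},\qquad{\cal G}=\Gamma(\tfrac12+i\beta_+)\,\Gamma(\tfrac12-i\beta_-).$$
Barnes' first lemma [11, §5.13] then gives
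$$\int dh\,\Theta\,\frac{{\cal G}^2}{|{\cal G}|^2}\left[1+\frac{\xi^2}{(1+iw)^2}\right]=\frac43\,\omega n_B\exp(-iw)\,C(w).\tag{B3}$$

Near the horizon, $\Psi^*_{\rm in}=T^*e^{i\omega r_\star}$ and $\Psi_{\rm out}^*=Te^{-i\omega r_\star}$. Converting these to powers of $z$, and including the factors $2^{i\sigma}$ from Eq. (B1), supplies $T^{*2}\exp(iw)\,q^{-2iw}$.

The odd vertex contains $\Psi^*$, while the even vertex contains $\Psi^{*\prime}/\omega$. The even product thus has an extra factor $(-i)^*(i)=-1$. This establishes Eq. (24). Imposing the cutoff on $k$ as well as $k'$ affects only the last $\ell$ shells, and changes the sum by ${\cal O}(1/k_{\max})$.

## Appendix C: Emission from bound levels

Appendix D of Paper I relates the bound–bound part of the spectrum to hydrogenic dipole emission, with $M\mu$ in place of $Z\alpha$. A level with principal number $n\gg1$ has $2n^2$ states, each with occupation $f(\mu)$. Its semimajor axis is $a_n=n^2/M\mu^2$ and its orbital frequency is $\omega_n=M^2\mu^3/n^3$.

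A Kepler orbit of eccentricity $e$ emits photons in harmonic $s$ at the rate [10]
$$\frac{4\alpha}3\,s\,\omega_n^3a_n^2\left[J_s'(se)^2+(e^{-2}-1)J_s(se)^2\right].$$
The states of a level have eccentricity distribution $2e\,de$. Bessel's equation gives
$$\frac{d}{dx}\left[xJ_sJ_s'\right]=x\left[J_s'^2+(s^2/x^2-1)J_s^2\right],$$
so the mean rate is $\frac83\alpha\,\omega_n^3a_n^2J_s(s)J_s'(s)$. This is the known classical limit of the hydrogenic oscillator strengths [12].

Harmonic $s$ appears at frequency $\omega$ when $n=(sM^2\mu^3/\omega)^{1/3}$, and there are $n/3\omega$ such levels per unit frequency. Multiplying by $2n^2$, by $f(1-f)$, and by 2 for positrons gives Eq. (26). The sum over $s$ converges because $J_s(s)J_s'(s)\sim1/(\sqrt3\,\pi s)$.

The contributing states have $|k|\sim n\propto\omega^{-1/3}$. This is why no fixed cutoff retains them as $\omega\to0$.
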